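# Random Flood-It boards: the order of growth and a law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2010 it has been known that a random $n\times n$ Flood-It board with $c$ colours needs between $\Omega(n)$ and $O(\sqrt c\,n)$ moves. We close this gap: the answer is $\Theta(\sqrt c\,n)$, uniformly for $2\le c\le n^2$, in both the fixed and the free game. For each fixed $c$ we prove that the optimal number of moves, divided by $n$, converges to a constant. We also determine the worst-case number of moves on every graph up to an absolute constant factor, and improve the leading constant in the worst-case bound for square boards from $\sqrt2$ to $1$. The starting point is the idea of Meeks and Scott that a flooding strategy lives on a spanning tree, along which it can be cut and reassembled.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with a colouring $\omega:V\to[c]$. A move recolours one monochromatic component. Let $F(G,\omega)$ be the least number of moves that makes $G$ monochromatic (the *free* game). Let $R(G,\omega)$ be the least number when every move must recolour the component of a given pivot $p$ (the *fixed* game). Belmonte et al. [2] showed that $F\le R\le 2F$.

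A *random colouring* gives the vertices independent uniform colours. We write $F_{n,c}$ and $R_{n,c}$ for the two optima on the randomly coloured $n\times n$ grid, with the pivot in a corner.

### Previous results

Clifford, Jalsenius, Montanaro and Sach [6] proved that on the $n\times n$ grid, for $2\le c\le n^2$,

$$\tfrac12\sqrt{c-1}\,n-\tfrac c2\ \le\ \max_\omega R\ \le\ \sqrt{2c}\,n+2n+c. \tag{1}$$

They also proved that $R_{n,c}=\Omega(n)$ with high probability, and observed that this follows from percolation results of Chayes and Winfield [5] and Fontes and Newman [7]. These arguments bound the cost of joining two cells, which never exceeds $2n$. They therefore leave a gap of order $\sqrt c$ for random boards. (As we recall it, the conclusion of [6] conjectures that $\sqrt c\,n$ is the true order.) We know of no later improvement, and of no proof that $R_{n,c}/n$ or $F_{n,c}/n$ converges for any $c\ge3$.

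For general graphs, let $M_c(G)$ and $M_c^p(G)$ be the maxima of $F$ and $R$ over colourings that use all $c$ colours. Meeks and Scott [9] raised the problem of determining this worst case. Meeks and Vu [11] gave several general bounds, including

$$c-1\le M_c(G)\le\min\{|V|-\lceil |V|/c\rceil,\ (c-1)\operatorname{rad}(G)\}.$$

These are tight on suitable trees, but they can be off by polynomial factors.

### New results

**Theorem 1.** There is an absolute constant $a>0$ such that, for all $2\le c\le n^2$,
$$\Pr\big(F_{n,c}<a\sqrt c\,n\big)\le 2e^{-a\sqrt c\,n}.$$
Hence, by (1), both $F_{n,c}$ and $R_{n,c}$ are $\Theta(\sqrt c\,n)$ with high probability.

**Theorem 2.** For every $c\ge2$ there are constants $\varphi_c,\rho_c$ such that, for every $\varepsilon>0$,
$$\Pr\big(|F_{n,c}/n-\varphi_c|>\varepsilon\big)+\Pr\big(|R_{n,c}/n-\rho_c|>\varepsilon\big)\le e^{-\Omega(n)}.$$
In particular, both ratios converge almost surely and in mean.

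For $2\le c\le|V|$, let $\sigma_c(G)$ be the largest $s$ such that $G$ has $c$ vertices at pairwise distance at least $s$.

**Theorem 3.** Let $G$ be connected, let $2\le c\le |V|$, and put $\sigma=\sigma_c(G)$.

(a) For every pivot $p$,
$$c\sigma/18\le M_c(G)\le M_c^p(G)\le 3c\sigma.$$

(b) Suppose that all degrees are at most $\Delta$, where $\Delta\ge2$, and that $c\ge8\Delta$. Then a random colouring has $F\ge c\sigma/(64\Delta)$ with probability at least $1-2^{-c\sigma/4}$.

**Theorem 4.** For $2\le c\le n^2$, every $c$-colouring of the $n\times n$ grid satisfies
$$R\le\sqrt c\,n+2n+O\big(c\,(n/\sqrt c)^{5/6}\big).$$
This is $(1+o(1))\sqrt c\,n$ when $c\to\infty$ and $c=o(n^2)$.

Together, these theorems give $a\sqrt c\le\varphi_c\le\rho_c\le\sqrt c+2$. We do not determine the values of $\varphi_c$ and $\rho_c$.

### Method

Let $m(H,d)$ be the least number of free moves that give a connected coloured graph $H$ the colour $d$. Meeks and Scott [10, Theorem 3.1] proved that $m(H,d)$ is the minimum of $m(T,d)$ over the spanning trees $T$ of $H$. They deduced [10, Corollary 3.7] that, if $V(H)$ is partitioned into connected sets $A$ and $B$, then

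$$m(H,d)\le m(H[A],d)+m(H[B],d). \tag{2}$$

They used this to compute the cost of linking $k$ terminals by cutting an optimal tree into pieces.

We put the same idea to probabilistic use. For Theorems 1 and 3, the tree encodes a strategy by a single word, which we coarsen until a union bound applies. For Theorem 2, we reduce flooding to linking finitely many terminals. We then cut a near-optimal tree into boundedly many pieces, each of which obeys an ergodic theorem.

Paths are self-avoiding throughout. On $\mathbb R^j$, the symbol $|\cdot|$ denotes the $\ell_1$ norm.

## 2. Strategies as painted trees

We describe strategies in reverse, in the painting language of Rosenke and Scheibner [12].

A *stroke* is a nonempty connected vertex set together with a colour. A *painting* is a sequence of strokes $(S_1,d_1),\dots,(S_m,d_m)$ such that:

- the *support* $X=\bigcup S_i$ is connected;
- for each $v\in X$, the last stroke containing $v$ has colour $\omega(v)$.

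A painting is *rooted* if every stroke contains $p$. A rooted painting can be made *nested* by replacing each $S_i$ with $\bigcup_{j\ge i}S_j$.

A *tree painting* is a painting together with a subtree $T$ of $G$ such that $S_1=V(T)$, every $S_i$ induces a subtree of $T$, and for $i<j$ either $S_j\subsetneq S_i$ or $S_i\cap S_j=\emptyset$.

The next lemma is the form of the Meeks–Scott principle that we need. The free case of (a) is due to [12]; see also [14].

**Lemma 5.**

(a) The least length of a painting with support $V$ is $F+1$. For rooted paintings it is $R+1$.

(b) A painting whose support $X$ contains a nonempty set $U$ can be replaced by a tree painting with no more strokes, with $U\subseteq V(T)\subseteq X$, and with all leaves of $T$ in $U$. If $p\in U$, rootedness is preserved.

*Proof.* We first show that a painting with $m$ strokes gives a flooding of $G[X]$ in at most $m-1$ moves.

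In the free case, use induction on $m$. A component of $G[S_2\cup\dots\cup S_m]$ that contains $m_i$ of these strokes can be given colour $d_1$ in at most $m_i$ moves. Every other vertex of $X$ already has colour $d_1$. Join these pieces one at a time using (2). The total cost is at most $\sum m_i=m-1$.

In the rooted case, make the painting nested and play $d_{m-1},\dots,d_1$ at $p$. Initially the component of $p$ contains $S_m$, and after $d_i$ is played it contains $S_i$.

Conversely, take a flooding of $G[X]$. Paint $X$ in the final colour. Then go through the moves in reverse order, painting each recoloured component in the colour it had before the move. This is a painting, and it is rooted if all moves were at $p$. This proves (a).

During a flooding, components only merge. Hence each stroke just constructed contains or avoids each later stroke. Start with spanning trees of the initial components, and add connecting edges at each merger. This gives a spanning tree of $G[X]$ in which every stroke is a subtree.

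Finally, restrict all strokes to the smallest subtree containing $U$. Discard empty strokes, and the earlier of any two strokes with the same vertex set. This proves (b). ∎

A path $v_1,\dots,v_t$ *follows* a word $w$ if there are indices $j_1\le\dots\le j_t$ with $\omega(v_i)=w_{j_i}$ for all $i$. The next lemma is a form of the bound $R\le2F$ of [2].

**Lemma 6.** Given a tree painting with $m$ strokes and a vertex $p\in T$, there is a word of length $2m-1$ that is followed by every path of $T$ starting at $p$. In particular, every path of $T$ has at most $2m-2$ colour changes.

*Proof.* Let $S$ be a stroke of colour $d$. List the maximal strokes properly contained in $S$ as $A_1,\dots,A_r$, in order of $T$-distance from $p$. Define
$$w(S)=d\,w(A_1)\,d\cdots d\,w(A_r)\,d,$$
with $w(S)=d$ if $r=0$.

A path in $S$ directed away from $p$ meets the sets $A_i$ in subpaths, in increasing order of $i$. Its other vertices have colour $d$. By induction it follows $w(S)$. The word $w(S_1)$ has length $2m-1$. ∎

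**Lemma 7.** The following hold both for paintings and for rooted paintings.

(a) One extra stroke adds a neighbouring vertex to the support, and $c$ extra strokes add all neighbouring vertices.

(b) If the colour of one vertex $v$ is changed, two extra strokes repair the painting without changing its support.

*Proof.* (a) To add a set $N$ of neighbours of colour $d$, prepend the stroke $(X\cup N,d)$.

(b) We may assume $v\in X$. Let $d$ be the new colour. In the unrooted case, or if $v=p$, append $(\{v\},d)$.

Otherwise make the painting nested, and let $S_i$ be the last stroke containing $v$. Let $W$ be the component of $G[S_i\setminus\{v\}]$ containing $p$. Insert $(W\cup\{v\},d)$ and then $(W,d_i)$ immediately after stroke $i$. ∎

We also need a standard kind of percolation estimate (compare [5, 7]).

**Lemma 8.** For each $c\ge2$ there is $\alpha>0$ with the following property. In a random colouring of $\mathbb Z^2$, the probability that some path with $\ell$ edges from a given vertex has fewer than $\alpha\ell$ colour changes is at most $2e^{-\alpha\ell}$.

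*Proof.* The site percolation threshold of $\mathbb Z^2$ exceeds $1/2$ [3], and subcritical cluster sizes have exponential tails [1]. So there is $\gamma>0$ such that, for large $b$, a given vertex starts a $b$-vertex path of a given colour with probability at most $e^{-\gamma b}$.

Cut from the path $q=\lfloor\ell/b\rfloor$ consecutive disjoint pieces of $b$ vertices. If there are fewer than $q/2$ colour changes, then at least $q/(2c)$ pieces are monochromatic in one common colour.

Sum over this colour, the set of such pieces, and the first vertices of all pieces. The BK inequality [4] bounds the probability that increasing events occur on disjoint sets by the product of their probabilities. The total is therefore at most
$$c\,2^q(2b+1)^{2q}e^{-\gamma bq/(2c)}.$$
For a large fixed $b$ this is at most $ce^{-q}$. Now take $\alpha$ small enough. ∎

## 3. The order of growth

### Proof of Theorem 3

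**Upper bound.** Start with $X=\{p\}$. While some vertex is at distance $\sigma+1$ from $X$, select one and add to $X$ a shortest path to it. The selected vertices and $p$ are pairwise more than $\sigma$ apart, so there are at most $c-2$ steps.

Flood $X$ one vertex at a time, and then play all $c$ colours $\sigma$ times. This floods $G$ in at most $(c-2)(\sigma+1)+c\sigma\le3c\sigma$ moves.

**Setup for the lower bounds.** Put $\ell=\lceil\sigma/2\rceil$. There are $c$ disjoint balls of radius $\ell-1$. Fix $c-1$ of them that avoid $p$. By Lemmas 5 and 6, each colouring has a word $w$ of length $2F+1$ such that every centre is reached from $p$ by a path following $w$.

**Lower bound in (a).** If $\sigma\le2$, use $F\ge c-1$, which holds because a move eliminates at most one colour.

Otherwise, adapting the grid construction of [6], give $\lfloor c/2\rfloor$ of the balls disjoint pairs of colours. Colour each of these balls with its pair according to the parity of the distance from the centre. Give all other vertices colour $c$. All $c$ colours then occur.

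A path to the centre of a ball crosses all $\ell$ of its layers, so $w$ has at least $\ell$ letters from each pair. Hence
$$3F\ge2F+1\ge\lfloor c/2\rfloor\ell\ge c\sigma/6.$$

**Part (b).** A union bound over all words would cost a factor $c$ per letter. We avoid this by forgetting the order of the letters inside long blocks.

Put $b=\lfloor c/(8\Delta)\rfloor\ge c/(16\Delta)$, and suppose that $2F+1\le b\ell$. Pad $w$ to length $b\ell$ and cut it into $\ell$ blocks of length $b$. Choose a $b$-element set $C_j\subseteq[c]$ containing the letters of block $j$. Considering the last $\ell$ vertices of the path to a centre, we see that each of the $c-1$ balls satisfies:

> $(\ast)$ There are a path $v_1,\dots,v_\ell$ ending at the centre, and indices $1\le j_1\le\dots\le j_\ell\le\ell$, such that $\omega(v_i)\in C_{j_i}$ for all $i$.

Now fix $C_1,\dots,C_\ell$. For one ball there are at most $\Delta^\ell$ paths and at most $4^\ell$ index sequences. So $(\ast)$ has probability at most $(4\Delta b/c)^\ell\le2^{-\ell}$. The event $(\ast)$ depends only on the colours in the ball, so these $c-1$ events are independent.

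Since $b\le c/16$, we have $\binom cb\le(16e)^{c/16}\le2^{3c/8}$. Summing over the choices of $C_1,\dots,C_\ell$, and using $c\ge16$, we get
$$\Pr(2F+1\le b\ell)\le2^{3c\ell/8}\,2^{-(c-1)\ell}\le2^{-c\ell/2}\le2^{-c\sigma/4}.$$
Outside this event, $F\ge b\ell/2\ge c\sigma/(64\Delta)$. ∎

### Proof of Theorem 1

Let $k=\lceil\sqrt c\rceil$. The grid contains a $k\times k$ array of vertices with spacing $s=\lfloor(n-1)/(k-1)\rfloor\ge1$. Since $2s\ge s+1\ge n/(k-1)$, we have $\sigma_c\ge n/(2\sqrt c)$. For $c\ge32$, Theorem 3(b) with $\Delta=4$ gives
$$\Pr\big(F_{n,c}<\sqrt c\,n/512\big)\le2^{-\sqrt c\,n/8}.$$

For $c<32$, Lemmas 5 and 6 give a path between opposite corners with at most $2F$ colour changes. It has at least $n$ edges, so Lemma 8 gives $\Pr(F_{n,c}<\alpha n/2)\le2e^{-\alpha n}$. Only finitely many $c$ are involved here, so one constant $a$ covers all cases. ∎

## 4. The law of large numbers

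Subadditivity does not apply directly to square boards. Doubling $n$ produces four sub-boards but should only double the cost, because one move can advance many distant fronts. We therefore first define a time constant for $k$ simultaneous fronts in independent environments. We then show that a near-optimal strategy breaks into steps whose fronts are far apart.

Fix $c$. We treat both games at once: in the fixed game, *all paintings below are rooted*. We work on $Q_n=\{0,\dots,n\}^2$ with pivot $0$, inside a randomly coloured $\mathbb Z^2$. Shifting $n$ by one does not affect the theorem.

For a finite nonempty set $U\subset[0,1]^2$, let $L_n(U)$ be the least length of a painting in $Q_n$ whose support contains the *terminals* $\lfloor nu\rfloor$, $u\in U$. Put
$$\Lambda(U)=\limsup_{n\to\infty}\ \mathbb E L_n(U)/n.$$

### 4.1 The cost of advancing $k$ fronts

Let $A$ be a nonempty vertex set in a coloured graph $H$. Let $H/A$ be obtained by identifying $A$ to one uncoloured vertex $*$. An *extension of $A$* is a possibly empty sequence of finite strokes in $H/A$ such that:

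- the union of the strokes and $\{*\}$ is connected;
- each vertex of this union other than $*$ receives its correct colour last;
- in the fixed game, every stroke contains $*$.

The extension *reaches* the vertices of $A$ and of its strokes.

Extensions can be glued to paintings. Given a painting with support $X\supseteq A$, replace $*$ by $X$ in the strokes of the extension, and put these strokes before the painting. The new strokes are connected, and the old strokes repaint all of $X$. So the result is a painting whose support contains $X$ and everything reached. In the same way, an extension of $A$ can be glued to another extension that reaches $A$.

Let $\Gamma_k$ be the disjoint union of $k$ independently coloured copies of $\mathbb Z^2$. For $x,y\in(\mathbb Z^2)^k$, regard $x_i$ and $y_i$ as vertices of the $i$th copy. Let $D(x,y)$ be the least length of an extension of $\{x_1,\dots,x_k\}$ that reaches $y_1,\dots,y_k$. Gluing gives
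$$D(x,z)\le D(x,y)+D(y,z),\qquad D(x,y)\le|x-y|.$$
Consequently,
$$|D(x,y)-D(x',y')|\le|x-x'|+|y-y'|. \tag{3}$$

For $z\in\mathbb Z^{2k}$, the array $D(iz,jz)$ is stationary, subadditive, nonnegative and integrable. By Kingman's theorem [8], $D(0,jz)/j$ converges almost surely and in mean. By (3), the limit is invariant under translating the $k$ copies separately. These translations act ergodically, so the limit is a constant $\nu_k(z)$.

The function $\nu_k$ is positively homogeneous and $1$-Lipschitz, and it extends to $\mathbb R^{2k}$ with these properties. Stationarity, (3) and rational approximation give, for all $u,v\in\mathbb R^{2k}$,
$$D(\lfloor nu\rfloor,\lfloor nv\rfloor)/n\to\nu_k(v-u)\quad\text{in probability.} \tag{4}$$

**Lemma 9.**

(i) $\Lambda$ is monotone, $\Lambda(\{0\})=0$, and $\Lambda(U\cup\{y\})\le\Lambda(U)+|y-x|$ for $x\in U$.

(ii) In the free game, $\Lambda$ vanishes on singletons, and $\Lambda(U\cup U')\le\Lambda(U)+\Lambda(U')$ whenever $U\cap U'\ne\emptyset$.

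(iii) If $x_1,\dots,x_k\in U$ and the segments $[x_i,y_i]\subset[0,1]^2$ are pairwise disjoint, then
$$\Lambda(U\cup\{y_1,\dots,y_k\})\le\Lambda(U)+\nu_k(y-x).$$

*Proof.* Part (i) follows from Lemma 7(a). For (ii), concatenate the two paintings.

For (iii), part (i) and the continuity of $\nu_k$ let us assume that all $x_i,y_i$ are rational points of the open square. Put $z=y-x$ and fix $\varepsilon>0$. Choose an integer $j\ge1$ such that $jz$ is integral and $\mathbb E D(0,jz)\le j(\nu_k(z)+\varepsilon)$.

Define $D^r$ like $D$, but with strokes confined to the balls of radius $r$ about the starting points. As $r\to\infty$, $D^r$ decreases to $D$. By bounded convergence, some $r\ge|jz|$ satisfies $\mathbb E D^r(0,jz)\le j(\nu_k(z)+2\varepsilon)$.

Let $n$ be large and $0\le t<\lfloor n/j\rfloor$. The $k$ balls of radius $r$ about the points $\lfloor nx_i\rfloor+tjz_i$ are disjoint and lie in $Q_n$. Their colours are therefore distributed as in $\Gamma_k$. So advancing all $k$ points by $jz$ has expected cost at most $j(\nu_k(z)+2\varepsilon)$.

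Glue these $\lfloor n/j\rfloor$ extensions to an optimal painting for $U$, and reach the points $\lfloor ny_i\rfloor$ with $O(1)$ more strokes. Take expectations and divide by $n$. Then let $n\to\infty$ and $\varepsilon\to0$. ∎

**Lemma 10.** Fix $K\ge1$ and $\delta,\varepsilon>0$, and let $h=\lceil\delta n\rceil$. With probability tending to $1$, the following holds for all $k\le K$.

Let $P_1,\dots,P_k$ be any paths in $Q_n$ with at most $h$ edges each, where $P_i$ runs from $x_i$ to $y_i$ and $|x_i-x_j|\ge7h$ for $i\ne j$. Then every extension of $\{x_1,\dots,x_k\}$ in $P_1\cup\dots\cup P_k$ that reaches all the $y_i$ has length at least $\nu_k(y-x)-\varepsilon n$.

*Proof.* Let $\gamma=\min\{\delta,\varepsilon/(5K)\}$, and let $N$ be a finite $(\gamma/2)$-net of $[0,1]^2$.

Consider $u\in N^k$ for which the balls of radius $2h$ about the points $\lfloor nu_i\rfloor$ are disjoint. Couple the colouring with $\Gamma_k$ so that the $i$th ball agrees with the corresponding ball in the $i$th copy. There are boundedly many choices of $k$ and $u,v\in N^k$. So by (4), with probability tending to $1$, all these couplings satisfy
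$$D(\lfloor nu\rfloor,\lfloor nv\rfloor)\ge n\nu_k(v-u)-\gamma n.$$

Given the paths, choose $u_i,v_i\in N$ nearest to $x_i/n$ and $y_i/n$. For large $n$, the corresponding balls are disjoint and the $i$th contains $P_i$. The extension is therefore also an extension in $\Gamma_k$, and its length is at least $D(x,y)$. By (3) and the Lipschitz property of $\nu_k$,
$$D(x,y)\ge\nu_k(y-x)-(4k+1)\gamma n\ge\nu_k(y-x)-\varepsilon n.\qquad∎$$

### 4.2 Linking finitely many terminals

**Proposition 11.** Let $0\in U$ and $K=|U|\ge2$. For every $\varepsilon>0$,
$$\Pr\big(|L_n(U)/n-\Lambda(U)|>\varepsilon\big)\le e^{-\Omega(n)}.$$

*Proof.* Write $L_n=L_n(U)$. Adding vertices one at a time gives a painting of the terminals with at most $2Kn$ strokes and at most $2Kn$ vertices. The main task is to show that $L_n/n\ge\Lambda(U)-o(1)$ in probability.

**Step 1: a penalised optimum.** Fix $\eta\in(0,1)$. Let $Y_n$ be the minimum of $m+\eta|X|$ over all paintings whose support contains the terminals, where $m$ is the length and $X$ is the support.

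By Lemma 8, with probability $1-e^{-\Omega(n)}$, every path in $Q_n$ with $\ell\ge n$ edges has at least $\alpha\ell$ colour changes. Assume this event.

By Lemma 5(b), $L_n$ is attained on a tree that is a union of at most $K$ paths from $0$. By Lemma 6, each of these paths has at most $4Kn$ colour changes. So this tree has at most $Cn$ vertices, where $C=C(K,c)$. Hence
$$L_n\le Y_n\le L_n+\eta Cn, \tag{5}$$
and every painting attaining $Y_n$ has support of size at most $Cn$.

Choose a painting attaining $Y_n$. By Lemma 5(b), we may take it to be a tree painting on a tree $T$ whose leaves are terminals. Let $m$ be its length.

**Step 2: cutting the tree.** Fix small $\delta,\varepsilon>0$, and put
$$h=\lceil\delta n\rceil,\qquad s=h+\lceil30h/\eta\rceil\le32h/\eta.$$
Since $U$ has two distinct points, taking $\delta$ small in terms of $\eta$ and $U$ ensures that $|T|>s$ for large $n$. Assume the conclusion of Lemma 10 with parameters $(K,\delta,\varepsilon)$, and also with parameters $(1,C,\varepsilon)$. The latter applies to every single path of $T$.

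Call a vertex of $T$ *special* if it is a terminal or has degree at least $3$. There are at most $2K$ special vertices. They divide $T$ into at most $2K$ paths, which we call *threads*.

*Mark* the special vertices and every $h$th vertex of each thread. There are at most $J=2K+C/\delta$ marks. A subtree without marks is a path with fewer than $h$ vertices.

Call a stroke *large* if it has more than $s$ vertices, and *small* otherwise. Every large stroke contains a mark. Put two large strokes in the same *class* if they contain the same marks. Each class is a chain under inclusion. The mark sets of the classes are pairwise nested or disjoint, so there are at most $2J$ classes.

The smallest and largest members of each class are the *key strokes*. There are at most $4J$ of them, and $V(T)$ is one. The *children* of a key stroke are the maximal key strokes properly contained in it.

A *cut edge* is an edge of $T$ with exactly one end in some key stroke. At most $K$ edges leave any subtree of $T$, so there are at most $4JK$ cut edges.

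A vertex is *remote* if its $T$-distance from every special vertex exceeds $s$. The remote vertices of a thread form a subpath. An edge is *spare* if it is a cut edge or has a non-remote end. The other edges form vertex-disjoint maximal paths, which we call *arcs*. Thus
$$\#\{\text{spare edges}\}\le4JK+4K(s+1),\qquad \#\{\text{arcs}\}\le2K+4JK. \tag{6}$$
Each arc is contained in, or disjoint from, each key stroke.

Let $Z$ consist of all vertices of $T$ except the interior vertices of arcs. It contains the terminals. For $W\subseteq Q_n$, write $\lambda(W)=n\Lambda(W/n)$. Lemma 9 is a deterministic statement about all finite sets, so we may apply it to $\lambda$ at sets that depend on the colouring.

Assign each stroke, arc and spare edge to the smallest key stroke containing it. Let $m_A$, $a_A$ and $e_A$ be the respective numbers assigned to $A$. We claim that every key stroke $A$ satisfies
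$$\lambda(Z\cap A)\le\sum_{A'\text{ child of }A}\lambda(Z\cap A')+m_A+e_A+a_A(\varepsilon n+1). \tag{7}$$

**Step 3: proof of (7) when $A$ is the smallest member of its class.** A large stroke properly inside $A$ has fewer marks than $A$. The largest member of its class is then also properly inside $A$, so the stroke lies in a child. Hence every stroke assigned to $A$, other than $A$ itself, is small.

A small stroke assigned to $A$ is disjoint from the children, so it contains no cut edge. It meets at most one arc. Indeed, a $T$-path that joins two arcs and has no cut edge must pass through a special vertex, so it has more than $s$ vertices.

Let $P$ be an arc assigned to $A$, with ends $x,y$ in either order. Let $m_P$ be the number of small strokes assigned to $A$ that meet $P$. Then $\sum_Pm_P\le m_A$.

Restricting the strokes assigned to $A$ to $P$ gives an extension of $\{x\}$ that reaches $y$ with $m_P+1$ strokes. This is valid in the fixed game too. There every stroke contains the special vertex $0$, so no small stroke meets $P$, and the only restricted stroke is $P$ itself. Lemma 10 now gives
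$$\nu_1(y-x)\le m_P+1+\varepsilon n.$$

The children of $A$, together with the arcs and spare edges assigned to $A$, partition the edges of $T[A]$. Start with a child if there is one. Otherwise start with one vertex of $Z\cap A$, choosing $0$ in the fixed game. Add the remaining pieces one at a time, keeping the union connected. Each piece is attached at a vertex of $Z$.

Apply Lemma 9(i) for a spare edge, Lemma 9(iii) with $k=1$ for an arc, and Lemma 9(ii) for a further child. In the fixed game there is at most one child, so (ii) is not needed. Adding the costs gives (7).

**Step 4: proof of (7) in the remaining case.** Now $A$ is the largest member of its class, and the smallest member $A^-$ is different from $A$. Any key stroke inside $A$ contains a mark of $A^-$, so $A^-$ is the only child of $A$.

The set $A\setminus A^-$ has no marks. It consists of at most $K$ paths hanging from $A^-$, each with fewer than $h$ vertices and each containing at most one arc. Let these arcs be $P_1,\dots,P_k$, with $P_i$ directed away from $A^-$, from $x_i$ to $y_i$. If $k=0$, then (7) follows from Lemma 9(i). So assume $k\ge1$.

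The penalty in Step 1 forces the fronts apart. We claim that
$$|x_i-x_j|\ge7h\quad\text{for }i\ne j. \tag{8}$$

Let $v_i$ be the leaf of $T[A]$ at the end of the hanging path containing $P_i$. Its $T$-distance from every special vertex exceeds $s-h$. Since $|A|>s$, the tree $T[A]$ has a pendant path $\Pi$ of $s-h$ vertices that starts at $v_i$ and contains no special vertex. The set $A\setminus\Pi$ is a subtree containing $v_j$.

Let $I$ be a shortest grid path from $v_i$ to $v_j$. Replace each stroke $S\supseteq A$ by $(S\setminus\Pi)\cup I$. Replace every other stroke $S$ by $S\setminus\Pi$, discarding it if it becomes empty. The new strokes are connected:

- If $S\supseteq A$, then $S\setminus\Pi$ has at most two components in $T$. One contains $v_j$, and the other, if present, is adjacent to $v_i$.
- If $S\subsetneq A$, deleting the pendant path $\Pi$ does not disconnect $S$.
- Strokes disjoint from $A$ are unchanged.

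The new support is the first stroke, so it is connected. It contains all terminals, and rootedness is preserved. Only vertices of $I$ can have the wrong final colour, and Lemma 7(b) repairs them with at most $2|I|$ strokes.

By the minimality of $Y_n$,
$$(2+\eta)|I|\ge\eta(s-h)\ge30h.$$
So $I$ has at least $10h$ vertices. Since $|x_i-v_i|<h$ and $|x_j-v_j|<h$, this proves (8).

Put $H=P_1\cup\dots\cup P_k$. A stroke $S$ assigned to $A$ is of one of two kinds.

- It contains $A^-$. Then it meets each $P_i$ in a possibly empty initial segment, and we replace it by $\{*\}\cup(S\cap H)$.
- It is disjoint from $A^-$, which cannot happen in the fixed game. Then $S\cap H$ is empty or a subpath of one $P_i$, and we keep this subpath.

After identifying $x_1,\dots,x_k$ with $*$, we obtain an extension in $H$ that reaches all the $y_i$ with at most $m_A$ strokes. By (8) and Lemma 10,
$$\nu_k(y-x)\le m_A+\varepsilon n.$$

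The segments $[x_i,y_i]$ are disjoint, by (8) and $|x_i-y_i|<h$. Starting from $Z\cap A^-$, add the spare edges leading to the $x_i$ using Lemma 9(i). Add all the $y_i$ at once using Lemma 9(iii), and then add the remaining spare edges. This proves (7).

**Step 5: convergence.** Sum (7) over all key strokes. Lemma 9(i) gives $\lambda(Z)\ge n\Lambda(U)-2K$. Using (5), (6) and $m\le Y_n$, we find that, with probability tending to $1$,
$$\Lambda(U)\le\frac{L_n}{n}+\eta C+\frac{128K\delta}{\eta}+(2K+4JK)\varepsilon+o(1).$$
The error is made arbitrarily small by choosing first $\eta$, then $\delta$, and then $\varepsilon$.

Thus $(\Lambda(U)-L_n/n)^+\to0$ in probability, and also in mean because it is bounded. Since $\limsup\mathbb EL_n/n=\Lambda(U)$, it follows that $L_n/n\to\Lambda(U)$ in mean.

**Step 6: concentration.** We use the following consequence of Talagrand's convex distance inequality [13]. Let $\mathcal A,\mathcal B$ be events in a product space. Suppose each point of $\mathcal A$ has a set of at most $N$ coordinates on which it differs from every point of $\mathcal B$ in at least $t$ places. Then $\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-t^2/(4N)}$.

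We always have $Y_n\le4Kn$, so a minimising support $X$ has at most $4Kn/\eta$ vertices. By Lemma 7(b), a recolouring that changes $t$ vertices of $X$ increases $Y_n$ by at most $2t$. Hence
$$\Pr(Y_n\le y)\Pr(Y_n\ge y+t)\le e^{-\eta t^2/(64Kn)}.$$

So $Y_n$ is within $\eta n$ of its median with probability $1-e^{-\Omega(n)}$. By (5) and Step 5, that median lies between $(\Lambda(U)-o(1))n$ and $(\Lambda(U)+\eta C+o(1))n$. Applying (5) again, we get $|L_n/n-\Lambda(U)|\le(C+2)\eta$ with probability $1-e^{-\Omega(n)}$. Since $\eta$ is arbitrary, the proposition follows. ∎

### 4.3 Proof of Theorem 2

Let $N_n$ be the optimal number of moves on $Q_n$ in the game under consideration. Let $U_j=\{0,1/j,\dots,1\}^2$. Every vertex of $Q_n$ is within distance $n/j+2$ of a terminal of $U_j$. Lemmas 5(a) and 7(a) give
$$L_n(U_j)\le N_n+1\le L_n(U_j)+c(n/j+2). \tag{9}$$

It follows that $\Lambda(U_i)\le\Lambda(U_j)+c/j$ for all $i,j$. So $\mu=\sup_i\Lambda(U_i)$ is within $c/j$ of $\Lambda(U_j)$.

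Given $\varepsilon>0$, choose $j$ with $c/j<\varepsilon/3$. Then (9) and Proposition 11 give $\Pr(|N_n/n-\mu|>\varepsilon)\le e^{-\Omega(n)}$. Almost sure convergence follows from the Borel–Cantelli lemma, and convergence in mean holds because $N_n/n$ is bounded. ∎

## 5. The worst case: proof of Theorem 4

As in [6], we first flood a comb and then cycle through the colours. Random colour orders were used in [6] for approximation. Here we reverse the order at rare random times, so that each cycle advances about two cells along almost every tooth of the comb.

Let $r=\lceil n/\sqrt c\rceil$, $g=\lceil r^{5/6}\rceil$ and $\theta=r^{-1/3}$. Choose $\lceil n/(2r+1)\rceil$ rows so that every row is within distance $r$ of a chosen one. Flood the pivot's column and the chosen rows, one cell at a time. This takes at most $2n+\sqrt c\,n/2$ moves.

Select every $g$th column. The selected columns are covered by $O(cr/g)$ vertical paths, called *teeth*, each starting in a flooded row and having at most $r$ edges.

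A *round* plays all colours, either in increasing order (direction $+1$) or in decreasing order (direction $-1$). Choose the first direction uniformly at random. Between consecutive rounds, reverse the direction independently with probability $\theta$.

Fix a tooth. Let $a_0,\dots,a_k$ be its original colours with consecutive repetitions removed, so that $k\le r$. Put $e_i=\operatorname{sign}(a_i-a_{i-1})$. The tooth is flooded once this sequence has been played as a subsequence.

Embed the sequence greedily, and let $t_i$ be the direction of the round containing $a_i$. A new round is needed for $a_i$ exactly when $t_{i-1}\ne e_i$. So the number of rounds used is $1+N$, where
$$N=\sum_{i=1}^k\frac{1-e_it_{i-1}}2.$$

The sequence $(t_i)$ is a Markov chain: with probability $\theta$ set $t_i=e_i$, and otherwise set $t_i=t_{i-1}$. Hence $q_i=\mathbb Et_i$ satisfies $q_0=0$ and $q_i=q_{i-1}+\theta(e_i-q_{i-1})$. Squaring gives
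$$q_i^2-q_{i-1}^2\le2\theta e_iq_{i-1}+4\theta^2.$$
Summing, we obtain $\sum_ie_iq_{i-1}\ge-2\theta k$. Therefore $\mathbb EN\le r/2+\theta r$.

For $i\le j$, the conditional mean $\mathbb E(t_j\mid t_i)$ is affine in $t_i$ with slope $(1-\theta)^{j-i}$. So $|\operatorname{Cov}(t_i,t_j)|\le(1-\theta)^{j-i}$, and $\operatorname{Var}N\le r/\theta=r^{4/3}$.

Play $\lceil r/2+\theta r+g\rceil+1$ rounds. By Chebyshev's inequality, each tooth remains unfinished with probability at most $r^{4/3}/g^2\le r^{-1/3}$. Some choice of directions therefore leaves at most an $r^{-1/3}$ fraction of the teeth unfinished. Finish those one cell at a time, at a cost of
$$O(cr/g)\cdot r^{-1/3}\cdot r=O(cr^{5/6})$$
moves.

Every cell is now within distance $g$ of the flooded region, so $g$ more rounds complete the board. The total number of moves is at most
$$2n+\frac{\sqrt c\,n}2+\frac{cr}2+O(cr^{5/6})=\sqrt c\,n+2n+O\big(c\,(n/\sqrt c)^{5/6}\big).\qquad∎$$
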